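\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Des}{Des}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}

\title{On Regular Coxeter Cell Complexes\\
{\large and the complexity of their isomorphism problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the labelled nerve of an arbitrary Coxeter system of finite rank. We show that the Davis complex is the only simply connected complex of Coxeter cells with link $L$ at every vertex exactly when $L$ is superstar-transitive. For every other $L$ there is a continuum of such complexes, infinitely many of them are cocompact, and their isomorphism relation is a universal countable Borel equivalence relation. This extends and sharpens theorems of Lazarovich on cube complexes and on polygonal complexes.
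\end{abstract}

\section{Introduction}

Every Coxeter group acts on a CAT(0) complex, its Davis complex, which looks the same at all of its vertices. Regular trees, and many of the most symmetric cube complexes and polygonal complexes, arise in this way. We study how far such a complex is determined by what is seen at a single vertex.

To be precise, let $(W,S)$ be a Coxeter system with $S$ finite. Let $L$ be its nerve, with each edge $\{s,t\}$ labelled by the order $m(s,t)$ of $st$. An \emph{$L$-complex} is a simply connected Euclidean polyhedral complex whose cells are Coxeter cells and whose vertex links are isomorphic to $L$. An edge of a link is labelled $m$ if it comes from a $2m$-gon, and all isomorphisms preserve labels. The Davis complex $D(L)$ is an $L$-complex. If all labels are $2$, then $L$ is an arbitrary finite flag complex, and the $L$-complexes are the CAT(0) cube complexes with link $L$.

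For polygonal complexes, the question of whether the link determines the complex is Question~6 of Farb, Hruska and Thomas \cite{FHT}. The closest earlier results are the following.
\begin{itemize}
\item Ballmann and Brin \cite{BB94} and Haglund \cite{Hag91} found a continuum of complexes of $k$-gons with link $K_n$, for $k\ge6$ and $n\ge4$.
\item For a connected graph $L$ whose labels are all equal, Lazarovich \cite{Laz14} characterized uniqueness and showed that the number of complexes is either one or the continuum. The graphs satisfying his condition are studied in \cite{GLST}.
\item For cube complexes of any dimension, Lazarovich \cite[Theorem 1.2]{Laz18} proved that $D(L)$ is unique if and only if $L$ is superstar-transitive. When the condition fails, he constructs a second complex. For recent uses of this theorem see \cite{Woo23,AL26}.
\end{itemize}

Here is Lazarovich's condition, with labels added. We write $\St(s)$ for the closed star of a vertex $s$, and $\st(\sigma)$ for the set of simplices of $L$ which meet a simplex $\sigma$.

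\begin{defn}
A \emph{star isomorphism} $\phi:\st(\sigma)\to\st(\sigma')$ is a family of isomorphisms $\phi_s:\St(s)\to\St(s')$, $s\in\sigma$, such that $s\mapsto s'=\phi_s(s)$ is a bijection $\sigma\to\sigma'$, and $\phi_s=\phi_t$ on every simplex containing $s$ and $t$. It \emph{extends} if one automorphism of $L$ restricts to all the $\phi_s$. We call $L$ \emph{superstar-transitive} if every star isomorphism extends.
\end{defn}

Our main result covers all Coxeter systems, and describes what happens when uniqueness fails.

\begin{thm}[Dichotomy for $L$-complexes]\label{main}
Let $L$ be the labelled nerve of a Coxeter system of finite rank.
\begin{enumerate}
\item If $L$ is superstar-transitive, then every $L$-complex is isomorphic to $D(L)$.
\item If $L$ is not superstar-transitive, then:
\begin{enumerate}
\item there are exactly $2^{\aleph_0}$ isomorphism classes of $L$-complexes;
\item infinitely many of them admit a proper cocompact group action;
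\item isomorphism of $L$-complexes is a universal countable Borel equivalence relation.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (2c) is explained in Subsection~\ref{sub:univ}. It says that the classification problem is as hard as it can be for locally finite complexes. As far as we know, the uniqueness criterion is new outside the two settings of \cite{Laz14,Laz18}, part (2a) is new already for cube complexes of dimension at least $3$, and parts (2b) and (2c) are new already in dimension $2$. We do not claim that the groups in (2b) are torsion free. Polygons with an odd number of sides are not Coxeter cells, and are not treated.

We also show that slightly more than the link always suffices to recognize the Davis complex. Let $N(c)$ denote the union of the closed cells which meet a closed cell $c$.

\begin{thm}[Local recognition of $D(L)$]\label{local}
Let $L$ be any labelled nerve and $X$ an $L$-complex. Suppose that for each cell $c$ of $X$ there is a cell $c'$ of $D(L)$ with $(N(c),c)\cong(N(c'),c')$. Then $X\cong D(L)$.
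\end{thm}

The proof of Theorem~\ref{main}(1) follows the inductive scheme of \cite{Laz18}, and the flat cells used for Theorem~\ref{local} are a version of Haglund's trivial holonomy \cite{Hag98,Hag02}. Part (2) needs a different construction. In \cite{Laz18} one cuts $D(L)$ along hyperplanes and reglues. When some labels are odd, a wall crosses edges of several types, and a star isomorphism no longer provides a gluing map. Instead we reglue single chambers in a quotient of $D(L)$, and develop the resulting complex of groups.

The paper is organized as follows.

Section 2 fixes notation and sets up an induction on the vertices of $D(L)$.

Section 3 proves Theorem~\ref{main}(1) and Theorem~\ref{local}.

Section 4 constructs the twisted complexes and an invariant which separates them.

Section 5 proves Theorem~\ref{main}(2).

The appendix supplies the quotient of $D(L)$ used in Section 5.

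\section{Preliminaries}

\subsection{Coxeter groups and their Davis complex}

Our references are \cite{Dav08,Hum90,BH99}; for Coxeter cell complexes in general see also \cite{KT26}. A set $T\subseteq S$ is \emph{spherical} if $W_T=\langle T\rangle$ is finite. Let $\cS$ be the poset of spherical sets. Its nonempty members are the simplices of $L$, and $\Aut(L)$ is the group of permutations of $S$ preserving $m$.

For $w\in W$ let $\Des(w)=\{s\in S:\ell(ws)<\ell(w)\}$. This set is spherical. The element $w$ is the unique longest element of $wW_{\Des(w)}$ and the unique shortest element of $wW_{S\setminus\Des(w)}$.

For $T\in\cS$, the \emph{Coxeter cell} $C_T$ is the convex hull of the $W_T$-orbit of the point at distance $1/2$ from all the walls of a fundamental chamber. Its vertex set is $W_T$, its edges have length $1$, and its faces are the $wC_U$ with $U\subseteq T$. The complex $D(L)$ has one cell $wC_T$ for each coset $wW_T$, $T\in\cS$. By Moussong's theorem $L$ is CAT(1), so every $L$-complex is CAT(0). In particular its closed cells are embedded. We write $d$ for the CAT(0) metric.

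The \emph{chamber} of a vertex $x$ is its closed star in the barycentric subdivision. It is a copy of the realization $|\cS|$, and contains the barycentres of all cells at $x$. Since only finitely many shapes occur, there are constants $\delta,\lambda\ge1$, depending only on $L$, with the following properties. In every $L$-complex, cells and chambers have diameter at most $\delta$, and any two vertices $x,x'$ are joined by an edge path of length at most $\lambda d(x,x')$.

\subsection{Frames and flat cells}

Let $X$ be an $L$-complex. A \emph{frame} at a vertex $x$ is an isomorphism $f:L\to\Lk(x,X)$. We write $f(T)$ for the cell at $x$ corresponding to $T\in\cS$, so $f(\emptyset)=x$. There is a unique isometry $\chi_{f,T}:C_T\to f(T)$ which maps $C_U$ to $f(U)$ for all $U\subseteq T$.

\begin{defn}
Frames $f,f'$ at distinct vertices are \emph{$s$-adjacent} if $f(T)=f'(T)$ for all $T\in\cS$ containing $s$. A \emph{framing} of a set $B\subseteq W$ is a family of frames $(f_w)_{w\in B}$ such that $f_w$ and $f_{ws}$ are $s$-adjacent whenever $w,ws\in B$ and $s\in S$. A cell $c$ is \emph{flat} if there are $T\in\cS$ and a framing of $W_T$ with $f_1(T)=c$.
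\end{defn}

Framings may be translated on the left by elements of $W$. Flatness depends only on the pair $(N(c),c)$. All cells of $D(L)$ are flat, as the frames $f_w(T)=wC_T$ show.

If $f,f'$ are $s$-adjacent and $s\in T$, then
\begin{equation}\label{chi}
\chi_{f',T}=\chi_{f,T}\circ s .
\end{equation}
Indeed, the reflection $s$ preserves each face $C_U$ with $s\in U$. So both sides agree on the vertex $1$, on the edge $C_{\{s\}}$ and on the polygons $C_{\{s,t\}}$, and hence on all edges at $1$. Consequently, for a framing of a connected subset of the Cayley graph of $W_T$, the map $\chi_{f_w,T}\circ w^{-1}$ does not depend on $w$.

\begin{lem}\label{anyframe}
If $c$ is flat, then every frame $f$ with $f(U)=c$ is the frame indexed by $1$ in some framing of $W_U$.
\end{lem}
\begin{proof}
Take a framing $(f_w)$ of $W_T$ with $f_1(T)=c$. By \eqref{chi} it visits all the vertices of $c$, so after a translation $f_1$ and $f$ are based at the same vertex. Then $g=f_1^{-1}f\in\Aut(L)$ induces an isomorphism $W_U\to W_T$, and $u\mapsto f_{g(u)}\circ g$ is the required framing.
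\end{proof}

\subsection{Induction on the vertices of the Davis complex}

A \emph{corner} is a framing of $W_T\setminus\{u\}$, where $\emptyset\ne T\in\cS$ and $u\in W_T$. By translating we may take $u$ to be any given element of $W_T$. Taking the longest one shows that $W_T\setminus\{u\}$ is connected. So all $f_w(T)$ are equal, and we call this the \emph{cell of the corner}. The corner \emph{can be completed} if it extends to a framing of $W_T$.

\begin{lem}\label{induction}
If every corner in $X$ can be completed, then $X\cong D(L)$.
\end{lem}
\begin{proof}
We build a framing of $W$ by induction on length, starting with any frame $f_1$. Let $w\neq1$ and $T=\Des(w)$. The set $wW_T\setminus\{w\}$ is already framed, and it contains all the neighbours of $w$ of length at most $\ell(w)$. Completing this corner defines $f_w$.

By \eqref{chi}, the maps $\chi_{f_w,T}\circ w^{-1}$ fit together to a cellular map $D(L)\to X$. It is an isomorphism on every vertex link, hence a covering, and $X$ is simply connected.
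\end{proof}

\section{Uniqueness of $L$-complexes}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Consider a corner $(f_w)$ on $W_T\setminus\{1\}$. For $s\in T$ and a spherical set $U\ni s$, put $\chi_U=\chi_{f_s,U}\circ s$. This does not depend on the choice of $s\in T\cap U$: if $t$ is another choice, apply \eqref{chi} along the path from $s$ to $t$ in $W_{\{s,t\}}\setminus\{1\}$. All the maps $\chi_U$ send $1$ to the same vertex $x$. Choose any frame $f$ at $x$.

For fixed $s$, the cells $f_s(U)$ with $U\ni s$ are exactly the cells containing the edge $f_s(\{s\})$. So the maps induced by the $\chi_U$ on links, followed by $f^{-1}$, give an isomorphism $\phi_s$ from $\St(s)$ onto the star of a vertex of $L$. Since $\chi_U$ is independent of $s$, the $\phi_s$ form a star isomorphism. Let $\Phi\in\Aut(L)$ extend it. Then $f\circ\Phi$ is $s$-adjacent to $f_s$ for each $s\in T$, so it completes the corner. Now apply Lemma~\ref{induction}.
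\end{proof}

The next lemma holds for every $L$. Its proof resembles Moore's filling of horns in a simplicial group.

\begin{lem}\label{corner}
A corner whose cell is flat can be completed.
\end{lem}
\begin{proof}
Let $(f_w)$ be a corner on $B=W_T\setminus\{w_0\}$, where $w_0$ is the longest element. By Lemma~\ref{anyframe} there is a framing $(f'_w)$ of $W_T$ with $f'_1=f_1$. Let $G\le\Aut(L)$ be the pointwise stabilizer of $T$. For $s\in T$ let $G_s\lhd G$ be the subgroup fixing $\St(s)$ pointwise.

Call a $G$-valued function $g$ on a subset of $W_T$ \emph{compatible} if $g_w\equiv g_{ws}\pmod{G_s}$ whenever both sides are defined. Compatible functions form a group under pointwise multiplication. If $g_w\in G$ and $g_{ws}\in\Aut(L)$, then $f'_wg_w$ and $f'_{ws}g_{ws}$ are $s$-adjacent exactly when $g_w$ and $g_{ws}$ agree on $\St(s)$, which contains $T$. By induction on length, $g_w=f_w'^{-1}f_w$ is therefore a compatible function $B\to G$. It suffices to extend it compatibly to $W_T$.

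Suppose $g\ne1$, and let $w$ be a shortest element with $g_w\ne1$. Then $g_w\in G_s$ for all $s\in\Des(w)$. Define $h$ on $W_T$ to be $g_w$ on the coset $wW_{T\setminus\Des(w)}$ and $1$ elsewhere. Edges leaving this coset have their types in $\Des(w)$, so $h$ is compatible. All other elements of the coset are longer than $w$. Hence $gh^{-1}$ is trivial at $w$, and equals $g$ at all other elements of length at most $\ell(w)$. Repeating this, we write $g$ as a product of restrictions of compatible functions on $W_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The hypothesis implies that all cells of $X$ are flat. Apply Lemmas~\ref{corner} and~\ref{induction}.
\end{proof}

\section{Twisting chambers}

Throughout this section we fix a star isomorphism $\phi:\st(\sigma)\to\st(\sigma')$ which does not extend. It gives an isomorphism of posets $T\mapsto\phi(T)=\phi_s(T)$, where $s\in T\cap\sigma$. It also restricts to a label-preserving bijection $T\setminus\sigma\to\phi(T)\setminus\sigma'$ for each $T\in\st(\sigma)$.

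\subsection{The construction}

Let $V=H\backslash W$ be a transitive right $W$-set. We regard it as a graph with edges $\{u,us\}$, $s\in S$, and write $d_V$ for its metric.

\begin{defn}
A set $A\subseteq V$ is \emph{admissible} if for all $v\in A$ and $T\in\cS$, the stabilizer of $v$ in $W_T$ is $W_{T\setminus\sigma}$ and $vW_T\cap A=\{v\}$.
\end{defn}

We use Haefliger's developability theorem \cite[Theorem III.$\mathcal C$.4.17]{BH99} in the following form. Consider a complex of groups over a connected poset whose realization is piecewise Euclidean with finitely many shapes. If all its local developments are nonpositively curved, then it is developable, and its simply connected development is CAT(0).

\begin{prop}\label{twist}
Let $A$ be admissible. For each $E\subseteq A$ there is an $L$-complex $X_E$, with a proper action of a group $\Gamma_E$ whose orbits of vertices are identified with the points of $V$, such that:
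\begin{enumerate}
\item Edges of $X_E$ lie over edges or points of $V$, and every edge of $V$ at $u$ lifts at every vertex over $u$.
\item An automorphism $g$ of the $W$-set $V$ with $gA=A$ lifts to an isomorphism $X_E\to X_{gE}$.
\item Every cell with no vertex over $E$ is flat.
\item Every vertex over $E$ lies in a non-flat cell.
\end{enumerate}
\end{prop}

\begin{proof}
The group $H$ acts on the poset of cells of $D(L)$. The quotient $\cY$ is the poset of pairs $(T,uW_T)$ with $T\in\cS$ and $u\in V$, ordered by inclusion in both entries. Each $u\in V$ gives a copy $K_u=\{(T,uW_T):T\in\cS\}$ of $\cS$, and every chain lies in some $K_u$. Let $\cG$ be the associated complex of groups over $\cY$, with homomorphisms going from smaller cells to larger ones.

The posets $K_v$, $v\in A$, are pairwise disjoint. Lift each of them to a single chamber of $D(L)$ when defining $\cG$. Then over $K_v\cong\cS$, the complex $\cG$ is the simple complex of groups $T\mapsto W_{T\setminus\sigma}$ with the inclusion maps. Call an element $T$ of $K_v$ \emph{inner} if $T\cap\sigma=\emptyset$. Inner elements belong to no other $K_u$, and they form a downward closed subset of $\cY$. The remaining elements of $K_v$ form the upward closed subset $\st(\sigma)$.

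For each $v\in E$, delete the inner elements of $K_v$. Take a new copy $K'_v$ of $\cS$, carrying the simple complex of groups $T\mapsto W_{T\setminus\sigma'}$. Glue $\st(\sigma')\subseteq K_v'$ to $\st(\sigma)\subseteq K_v$ by $\phi$, using the isomorphisms $W_{T\setminus\sigma}\to W_{\phi(T)\setminus\sigma'}$ induced by $\phi$. These commute with the inclusions. Call the new elements of $K_v'$ inner as well. Every chain of the resulting poset $\cY_E$ lies in the undeleted part of $\cY$ or in some $K'_v$, so we obtain a complex of groups $\cG_E$ over $\cY_E$. The gluing respects the metrics of the chambers, because $\phi$ preserves labels.

We claim that the local development of $\cG_E$ at each $y\in\cY_E$ is isometric to the star of a barycentre in the subdivision of $D(L)$. It depends only on the elements comparable with $y$, and on the complex of groups over $\{z\le y\}$. There are three cases.
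\begin{itemize}
\item If $y$ lies in no $K'_v$, these data are the same as in $\cG$.
\item Suppose $y=T$ is inner in $K'_v$. All elements comparable with $y$ lie in $K'_v$, and the group at $U\subseteq T$ is $W_U$. These are the data of the action of $W$ on $D(L)$.
\item Suppose $y=T\in\st(\sigma)\subseteq K_v$ with $v\in E$. The point $v$ is unique. Choose $s\in T\cap\sigma$. The elements of $K_v$ comparable with $T$ lie in $\St(s)$, and $\phi_s$ carries them, with their groups and metrics, onto the elements of $K'_v$ comparable with $\phi(T)$. On those which are not inner, $\phi_s$ agrees with the gluing map. Extended by the identity outside $K_v$, it identifies the data at $y$ in $\cG$ with those in $\cG_E$.
\end{itemize}
This proves the claim, so $\cG_E$ is developable. By the claim, its simply connected development is the barycentric subdivision of a complex $X_E$ of Coxeter cells with all links $L$. Let $\Gamma_E$ be the fundamental group of $\cG_E$. It acts properly, since the local groups are finite.

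The minimal elements of $\cY_E$ are the points of $V$. The surgery has only changed the edges which lie over a single point of $V$, so (1) holds. Different choices in the definition of $\cG$ give complexes of groups which are isomorphic by the identity over each $K_v$, $v\in A$. This gives (2).

The chamber of a vertex $x$ over $u$ maps isomorphically onto $K_u$, or onto $K'_u$ if $u\in E$. This gives a \emph{canonical frame} $f_x$ at $x$. Suppose $x$ lies over $u\notin E$, and let $x'$ be the other end of the edge $f_x(\{s\})$, which lies over $us$. The cells containing this edge correspond to the elements $(T,uW_T)$ with $s\in T$. Therefore:
\begin{itemize}
\item if $us\notin E$, then $f_x$ and $f_{x'}$ are $s$-adjacent;
\item if $us\in E$, then $s\in\sigma$ and $f_x(T)=f_{x'}(\phi(T))$ for all $T\ni s$.
\end{itemize}
By the first statement and \eqref{chi}, the canonical frames at the vertices of a cell with no vertex over $E$ form a framing. This proves (3).

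For (4), let $x$ lie over $v\in E$ and let $c=f_x(\sigma')$. The cell $c$ lies over $(\sigma,vW_\sigma)$, whose local group is trivial. So its vertices can be written as $x_w$, $w\in W_\sigma$, with $x_w$ over $vw$ and $x_1=x$. Only $x$ lies over $E$, so the frames $f_{x_w}$, $w\ne1$, form a corner with cell $c$. Suppose $c$ is flat. By Lemma~\ref{corner}, some frame $f$ at $x$ is $s$-adjacent to $f_{x_s}$ for all $s\in\sigma$. Then $f(T)=f_x(\phi(T))$ for all $T\in\st(\sigma)$. So $f_x^{-1}f\in\Aut(L)$ extends $\phi$, a contradiction.
\end{proof}

Property (1) has two consequences which we use repeatedly. If $x,x'$ are vertices of $X_E$ over $u,u'$, then
\begin{equation}\label{metric}
d_V(u,u')\le\lambda\, d(x,x').
\end{equation}
Conversely, given $x$ over $u$ and any $u'\in V$, some vertex $x'$ over $u'$ has $d(x,x')\le d_V(u,u')$.

\subsection{Counting non-flat cells}

Let $E,E'\subseteq A$, and let $x\in X_E$ and $x'\in X_{E'}$ be vertices over the same point $u\notin E\triangle E'$. Let $Q\subseteq X_E$ and $Q'\subseteq X_{E'}$ be the unions of the chambers of the vertices over $E\triangle E'$.

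\begin{lem}\label{transfer}
There is a length-preserving bijection between paths from $x$ avoiding $Q$ and paths from $x'$ avoiding $Q'$, which takes geodesics to geodesics. If a path ends at the barycentre of a cell $c$, its partner ends at the barycentre of a cell $c'$ whose vertices lie over the same points of $V$, and $c$ is flat if and only if $c'$ is. Moreover $d(x,Q)=d(x',Q')$, and the bijection identifies the balls of any smaller radius about $x$ and $x'$.
\end{lem}
\begin{proof}
Delete the inner elements at the points of $E\triangle E'$ from $\cY_E$ and from $\cY_{E'}$. In both cases we get the same poset with the same complex of groups. Let $\cY^\circ$ be its component containing $u$. The component of the preimage of $|\cY^\circ|$ through $x$, and the one through $x'$, are developments of this complex of groups. So both are covered by its simply connected development, compatibly with the base points and the projections to $|\cY^\circ|$.

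Lifting paths to this common cover and projecting them gives the bijection. Away from $Q$ and $Q'$ the covering maps are local isometries, and local geodesics in a CAT(0) space are geodesics. Applying this to a shortest path from $x$ to $Q$, and to one from $x'$ to $Q'$, gives $d(x,Q)=d(x',Q')$. Smaller balls are convex, so they lift to the common cover and are identified.

A cell whose barycentre is not in $Q$ has no vertex over $E\triangle E'$. The union of the chambers of its vertices is contractible and lies over $\cY^\circ$, so it lifts. Hence framings along $c$ correspond to framings along $c'$.
\end{proof}

For a vertex $x$ of an $L$-complex, let $n_x(\rho)$ be the number of non-flat cells whose barycentre is at distance at most $\rho$ from $x$. This function is an invariant of the pointed complex. Call $A$ \emph{sparse} if its points are more than $3\lambda\delta$ apart. By \eqref{metric}, chambers over distinct points of a sparse set are more than $\delta$ apart.

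\begin{lem}\label{count}
Suppose $A$ is sparse and $E'\subsetneq E$, and let $r=d(x,Q)$. Then $n_x=n_{x'}$ on $[0,r)$, and $n_x(r+\delta)>n_{x'}(r+\delta)$.
\end{lem}
\begin{proof}
The first assertion follows from Lemma~\ref{transfer}. Let $c'$ be a cell counted by $n_{x'}(r+\delta)$. It has a vertex over $E'$, so its barycentre is more than $\delta$ away from $Q'$. The geodesic from $x'$ to this barycentre therefore avoids $Q'$. Its partner ends at the barycentre of a cell which is counted by $n_x(r+\delta)$ and has a vertex over $E'$. Since geodesics are unique, distinct cells $c'$ give distinct cells.

Now take a chamber of $Q$ at distance $r$ from $x$. By Proposition~\ref{twist}(4), its vertex lies in a non-flat cell. This cell is counted by $n_x(r+\delta)$, and by admissibility it has no vertex over $E'$.
\end{proof}

\section{Non-uniqueness of $L$-complexes}

\subsection{Finite and affine components}

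By a \emph{component} of $S$ we mean an irreducible component of the Coxeter system.

\begin{lem}\label{affine}
If every component meeting $\sigma\cup\sigma'$ is finite or affine, then every star isomorphism $\phi:\st(\sigma)\to\st(\sigma')$ extends.
\end{lem}
\begin{proof}
Suppose that some $s\in\sigma$ lies in a finite component. Then $\St(s)=L$, so $\phi_s$ is an automorphism of $L$. It extends each $\phi_t$, since any simplex containing $t$ lies in one containing $s$ and $t$. The same applies to $\phi^{-1}$. So we may assume that all components meeting $\sigma\cup\sigma'$ are affine. Recall that every proper subset of an affine component is spherical.

Fix $s\in\sigma$, and let $S_1,S_1'$ be the components of $s,s'$. Form a graph on the vertices of $\St(s)$ by joining two of them unless they span an edge of $\St(s)$ labelled $2$. The connected component of $s$ in this graph is $\{s\}$ if $|S_1|=2$, and is $S_1$ otherwise. The remaining vertices are those of $S\setminus S_1$. Hence $|S_1|=|S_1'|$, and $\phi_s$ restricts to a bijection $S\setminus S_1\to S\setminus S_1'$ which preserves $m$.

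If $|S_1|=2$, extend $\phi_s$ to the missing vertex in the only possible way. If $|S_1|=3$, then $\phi_s$ preserves two of the three labels in $S_1$. It also preserves the third, because their reciprocals sum to $1$. If $|S_1|\ge4$, all pairs in $S_1$ are edges of $\St(s)$. In each case $\phi_s$ extends to some $\Phi_s\in\Aut(L)$.

For distinct $s,t\in\sigma$, the maps $\Phi_s$ and $\Phi_t$ agree on every $u$ for which $\{s,t,u\}$ is spherical. For any other $u$, the component of $u$ is $\{s,u\}$, $\{t,u\}$ or $\{s,t,u\}$. Both maps permute the components and agree on $s$ and $t$, so they agree on $u$ too. Thus $\Phi_s$ is independent of $s$ and extends $\phi$.
\end{proof}

From now on $L$ is not superstar-transitive, and $\phi$ is a star isomorphism which does not extend. Replacing $\phi$ by its inverse if necessary, we may assume that $\sigma$ meets a component which is neither finite nor affine.

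Let $F=\langle a,b\rangle$ be a free group, with word length $|\cdot|$. Proposition~\ref{orbit} in the appendix gives a transitive $W$-set $V$, an action of $F$ on it by automorphisms, and a point $v$, such that $A=Fv$ is admissible and sparse, and
\begin{equation}\label{qi}
|g|\le d_V(v,gv)\le\mu|g|\qquad(g\in F)
\end{equation}
for some constant $\mu$. We identify $F$ with $A$ by $g\mapsto gv$.

\subsection{A continuum of complexes}

\begin{proof}[Proof of Theorem~\ref{main}(2a)]
Using a bijection between $A\setminus\{v\}$ and $\mathbb Q$, choose a strictly increasing family $(E_t)_{t\in\mathbb R}$ of subsets of $A\setminus\{v\}$. Base each $X_{E_t}$ at a vertex over $v$. By Lemma~\ref{count}, these pointed complexes are pairwise non-isomorphic. An $L$-complex has only countably many vertices, so there are at least $2^{\aleph_0}$ classes of unpointed complexes. There are no more, because $L$-complexes have countably many cells.
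\end{proof}

\subsection{Cocompact complexes}

\begin{proof}[Proof of Theorem~\ref{main}(2b)]
The group $P=W_{S\setminus\sigma}$ fixes a point of the infinite set $V$, so it has infinite index in $W$. We recall the standard proof that $P$ is separable. The geometric representation is defined over the ring $R$ generated by the numbers $2\cos(\pi/m(s,t))$, and $R$ is finitely generated as an abelian group. By Tits' theorem \cite[5.13]{Hum90}, $P$ is the stabilizer of the linear form which is $1$ on the simple roots indexed by $\sigma$ and $0$ on the others. Let $H_n$ be the stabilizer of this form modulo $n!R$. The $H_n$ are a decreasing sequence of finite index subgroups with intersection $P$.

For large $n$ we have $H_n\cap W_T=W_{T\setminus\sigma}$ for all $T\in\cS$. So the base point $v_n$ of $V_n=H_n\backslash W$ forms an admissible set. Let $X_n$ be the complex given by Proposition~\ref{twist} for $E=\{v_n\}$. It has a proper cocompact group action.

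Let $\rho_n$ be the supremum of the distances from a vertex of $X_n$ to the union of the non-flat cells. It is an isomorphism invariant, and it is finite by cocompactness and Proposition~\ref{twist}(4). The graphs $V_n$ have bounded degree and $|V_n|\to\infty$, so they have points arbitrarily far from $v_n$. By \eqref{metric} and Proposition~\ref{twist}(3), $\rho_n\to\infty$. Hence the $X_n$ fall into infinitely many isomorphism classes.
\end{proof}

\subsection{The isomorphism relation}\label{sub:univ}

Isomorphism classes of $L$-complexes with a base vertex form a compact metrizable space, in which two points are close if large balls about the base vertices are isomorphic. Isomorphism of the underlying complexes is a Borel equivalence relation on this space, with countable classes. Such a relation $\mathcal E$ is \emph{universal} if for every other such relation $\mathcal E'$ on a standard Borel space there is a Borel map $p$ with $y\,\mathcal E'\,y'\iff p(y)\,\mathcal E\,p(y')$. We then say that $\mathcal E'$ reduces to $\mathcal E$. Dougherty, Jackson and Kechris \cite{DJK94} proved that the orbit relation of the shift action of $F$ on $\{0,1\}^F$ is universal.

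We will store information in the distances between twisted chambers. For $g\in E\subseteq F$ with $|E|\ge2$, put
\[
\iota_E(g)=\min\{|g^{-1}h|:h\in E\setminus\{g\}\}.
\]

\begin{lem}\label{isolation}
There is a constant $C>1$ with the following property. Suppose $\iota_E\ge C$ on $E$ and $\iota_{E'}\ge C$ on $E'$. Let $\psi:X_E\to X_{E'}$ be an isomorphism, and let $x$ be a vertex over $g\in E$. Then $\psi(x)$ shares a cell with a vertex $x'$ over some $g'\in E'$, and
\[
C^{-1}\iota_E(g)\le\iota_{E'}(g')\le C\,\iota_E(g).
\]
\end{lem}
\begin{proof}
For $u\in V$, let $\nu_u$ be the function $n_z$, where $z$ is a vertex of $X_{\{v\}}$ over $u$. The set $U=\{u:d_V(u,v)\le\lambda\delta\}$ is finite. Choose $R$ such that two functions $\nu_u$, $u\in U$, which agree on $[0,R]$ are equal. Put $C=\lambda(R+\mu+3\delta)$.

The vertex $x$ lies in a non-flat cell, hence so does $\psi(x)$. So there is a vertex $x'$ over some $g'\in E'$ which shares a cell with $\psi(x)$; we take any such vertex. Let $r$ be the distance from $x$ to the chambers over $E\setminus\{g\}$, and $r'$ the distance from $\psi(x)$ to the chambers over $E'\setminus\{g'\}$. By \eqref{metric} and \eqref{qi},
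\[
R<\iota_E(g)/\lambda-\delta\le r\le\mu\,\iota_E(g),\qquad r'\ge\iota_{E'}(g')/\lambda-2\delta .
\]

Apply Lemma~\ref{count} to $\{g\}\subsetneq E$, and translate by $g^{-1}$ using Proposition~\ref{twist}(2). We get $n_x=\nu_v$ on $[0,r)$ and $n_x(r+\delta)>\nu_v(r+\delta)$. In the same way, $\{g'\}\subsetneq E'$ gives $n_x=n_{\psi(x)}=\nu_u$ on $[0,r')$ for some $u\in U$.

Suppose $r'>r+\delta$. Then $\nu_u$ and $\nu_v$ agree on $[0,R]$ but differ at $r+\delta$, contrary to the choice of $R$. So $r'\le r+\delta$, which gives $\iota_{E'}(g')\le C\iota_E(g)$. The other inequality follows by applying the same argument to $\psi^{-1}$ and $x'$, since $\psi^{-1}(x')$ shares a cell with $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2c)]
Let $M=\lambda(\mu+1)+1$. Choose a finite index normal subgroup $N\lhd F$ with no nontrivial element of length at most $M+1$. The shift relation of $F$ on $\{0,1\}^F$ reduces to the orbit relation of $N$ on $\{0,1\}^F$: pull functions back along a surjection $N\to F$, and extend them by zero off $N$. So it suffices to reduce the orbit relation of $N$ to isomorphism.

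Choose a function $j$ from $F/N\times\{0,1\}$ to the integers which are at least $C$, such that of any two values at distinct points, one exceeds $C$ times the other. Let $J$ be its maximum, and fix an integer $n>3J+2\delta$. Define $\theta:F\to F$ by $\theta(a)=a^n$ and $\theta(b)=b^n$, so that $|\theta(\gamma)|=n|\gamma|$. For $y\in\{0,1\}^F$ put
\[
j_y(\gamma)=j(\gamma N,y(\gamma)),\qquad
E_y=\bigcup_{\gamma\in F}\{\theta(\gamma),\ \theta(\gamma)a^{j_y(\gamma)}\}.
\]
The function $\iota_{E_y}$ takes the value $j_y(\gamma)$ at both points of the pair indexed by $\gamma$. Base $X_{E_y}$ at a vertex over $v$. By Lemma~\ref{transfer} and \eqref{metric}, this pointed complex depends continuously on $y$.

If $y'$ is the shift of $y$ by $\tau\in N$, then $E_{y'}=\theta(\tau)E_y$. So $X_{E_y}\cong X_{E_{y'}}$ by Proposition~\ref{twist}(2).

Conversely, let $\psi:X_{E_y}\to X_{E_{y'}}$ be an isomorphism. Working outwards along the Cayley tree of $F$, choose vertices $x_\gamma$ over $\theta(\gamma)$ such that $d(x_\gamma,x_{\gamma\eta})\le\mu n$ for $\eta\in\{a,b\}$. By Lemma~\ref{isolation}, $\psi(x_\gamma)$ is within $\delta$ of a vertex over the pair indexed by some $\gamma'\in F$, and $j_{y'}(\gamma')=j_y(\gamma)$. That is,
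\[
\gamma'N=\gamma N\qquad\text{and}\qquad y'(\gamma')=y(\gamma).
\]
For $\eta\in\{a,b\}$, inequalities \eqref{metric} and \eqref{qi} give
\[
n\,|\gamma'^{-1}(\gamma\eta)'|-2J\le\lambda(\mu n+2\delta),
\]
so $|\gamma'^{-1}(\gamma\eta)'|\le M$. The element $(\gamma'\eta)^{-1}(\gamma\eta)'$ lies in $N$ and has length at most $M+1$, so it is trivial. Hence $\gamma'=\tau\gamma$ for all $\gamma$, where $\tau=1'\in N$. Thus $y'$ is the shift of $y$ by $\tau$.
\end{proof}

\appendix
\section{Appendix: Admissible orbits of free groups}

We use the geometric representation on $\mathbb R^S$, with Tits form $B$ and simple roots $\alpha_s$. A root $\alpha$ defines a \emph{half-space} $\{w\in W:w^{-1}\alpha>0\}$. A half-space $\hh$ and its complement $\hh^*$ form a \emph{wall}, and the reflection in $\alpha$ exchanges them. Two walls \emph{cross} if all four intersections of their half-spaces are nonempty. We use the following standard facts; see \cite{AB08}.
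\begin{itemize}
\item Distinct walls with roots $\alpha,\beta$ cross if and only if $|B(\alpha,\beta)|<1$, if and only if their reflections generate a finite group.
\item The length $\ell(w)$ is the number of walls separating $1$ from $w$.
\item For $J\subseteq S$, a wall separates two elements of $W_J$ if and only if its reflection lies in $W_J$. These walls cut $W$ into the disjoint sets $uY_J$, $u\in W_J$, where $Y_J=\{w:\ell(tw)>\ell(w)\text{ for all }t\in J\}$.
\end{itemize}

The next lemma is in the spirit of the strongly separated hyperplanes of \cite[Proposition 5.1]{CS11}. We deduce it from a theorem of Benoist and de la Harpe \cite{BdlH04}: if $(W,S)$ is irreducible and neither finite nor affine, then the image of $W$ is Zariski dense in the orthogonal group of $Z=\mathbb R^S/\ker B$. In this case $B$ is indefinite and $\dim Z\ge3$.

\begin{lem}\label{halfspace}
Let $(W,S)$ be irreducible and neither finite nor affine, and let $J=S\setminus\{s\}$. Then $Y_J$ contains a half-space $\hh$ with $1\notin\hh$.
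\end{lem}
\begin{proof}
\emph{Step 1. Only finitely many roots map into any bounded subset of $Z$.} By the Perron--Frobenius theorem there is a vector $z$ with $B(z,\alpha_t)<0$ for all $t\in S$. The coefficients of a root all have the same sign. So a set of roots on which $B(z,\cdot)$ is bounded is bounded in $\mathbb R^S$. It is then finite, because $W$ is discrete in $\mathrm{GL}(\mathbb R^S)$.

\emph{Step 2. Given nonzero linear forms $l_1,\dots,l_p$ on $Z$, some root $\beta$ has $|l_i(\beta)|\ge1$ for all $i$.} By Step 1 there are roots $\beta_n$ tending to infinity in $Z$, whose directions converge to a vector $x\ne0$. The group $\mathrm{SO}(Z)$ is Zariski connected and acts irreducibly. By density, some $w\in W$ has $l_i(wx)\ne0$ for all $i$. Take $\beta=w\beta_n$ with $n$ large.

\emph{Step 3. Given also a half-space $\kk$, we can choose $\beta$ to be the root of a half-space properly contained in $\kk$.} Let $\alpha$ and $r$ be the root and the reflection of $\kk$. Apply Step 2 to the forms $l_i$, $l_i\circ r$ and $\frac12B(\alpha,\cdot)$. The wall of $\beta$ neither equals nor crosses that of $\kk$. So one of its half-spaces is properly contained in $\kk$ or in $\kk^*$. In the second case apply $r$.

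\emph{Step 4.} The half-space $\kk_0=\{w:\ell(sw)<\ell(w)\}$ is disjoint from $W_J$. By Step 3 there is a chain $\kk_0\supsetneq\dots\supsetneq\kk_q$ of half-spaces whose roots span $Z$. Suppose a wall of $W_J$ separates two elements of $\kk_q$. It also separates two elements of $W_J\subseteq\kk_0^*$, so it crosses the wall of every $\kk_i$. Its root thus lies in a fixed bounded subset of $Z$, and by Step 1 there are only finitely many such walls.

By Step 3, choose $\hh\subsetneq\kk_q$ whose wall crosses none of them. A wall of $W_J$ separating two elements of $\hh$ would be one of these walls and would cross the wall of $\hh$, so there is none. Hence $\hh\subseteq uY_J$ for some $u\in W_J$. Since $\hh$ is disjoint from $W_J$, the half-space $u^{-1}\hh$ is as required.
\end{proof}

\begin{prop}\label{orbit}
Let $(W,S)$ have finite rank, and let $\sigma\in\cS$ meet a component which is neither finite nor affine. For every integer $k\ge1$ there are a transitive right $W$-set $V$, an action of $F$ on $V$ by automorphisms, and a point $v$, such that $Fv$ is admissible and $d_V(v,gv)\ge k|g|$ for all $g\in F$.
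\end{prop}
\begin{proof}
Assume first that $(W,S)$ is irreducible. Choose $s\in\sigma$ and take $J$ and $\hh$ as in Lemma~\ref{halfspace}. Let $r$ be the reflection of $\hh$. Since $|S|\ge3$, there are distinct nontrivial elements $u_1,u_2,u_3\in W_J$. The half-spaces $u_i\hh$ are pairwise disjoint, lie in $\hh^*$, and do not contain $1$. So the half-spaces $\hh_i=ru_i\hh$ are pairwise disjoint and properly contained in $\hh$. Let $r_i$ be their reflections.

Put $P=W_{S\setminus\sigma}$ and $Y=Y_{S\setminus\sigma}$, so that $Y\supseteq Y_J\supseteq\hh$. Associate the set $W\setminus Y$ to the group $P$, and the set $\hh_i$ to the group $\langle r_i\rangle$. These four sets are disjoint and do not contain $1$. A nontrivial element of each group maps the complement of its set into its set. So a nonempty reduced word in these groups lies in the set associated to its first letter. Hence they generate a free product
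\[
G=P*\Delta,\qquad \Delta=\langle r_1\rangle*\langle r_2\rangle*\langle r_3\rangle,
\]
and $1$ is the only element of $G$ in $Y\setminus(\hh_1\cup\hh_2\cup\hh_3)$. We claim:
\begin{enumerate}
\item[(i)] $G\cap W_T=W_{T\setminus\sigma}$ for all $T\in\cS$;
\item[(ii)] for $g\in G$, the length $\ell(g)$ is at least the word length of the image of $g$ in $\Delta$.
\end{enumerate}

For (i), let $g\in G\cap W_T$, and let $y$ be the shortest element of $W_{T\setminus\sigma}\,g$. Then $y\in G\cap W_T\cap Y$. If $y\in\hh_i$, the walls of $\hh$ and $\hh_i$ both separate $1$ from $y$. Their reflections then lie in the finite group $W_T$, so they cross, contrary to $\hh_i\subsetneq\hh$. Thus $y=1$, which proves (i).

For (ii), let $g=g_1r_ig_2$ be the reduced word of $g$, split at one of the letters $r_i$. Then $g_1^{-1}\notin\hh_i$ and $g_1^{-1}g\in\hh_i$. So the wall of the reflection $g_1r_ig_1^{-1}$ separates $1$ from $g$. Different occurrences of the letters $r_1,r_2,r_3$ give different reflections, and (ii) follows.

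In general, write $S=S_1\sqcup S_2$, where $S_1$ is the given component. Let $G$ be the product of $W_{S_2\setminus\sigma}$ with the group just constructed in $W_{S_1}$. It retracts onto $\Delta$, with $W_{S\setminus\sigma}$ in the kernel, and (i) and (ii) still hold.

Let $H$ be the kernel of $G\to\Delta$, let $V=H\backslash W$, and let $v=H$. The group $\Delta$ normalizes $H$, so it acts on $V$ by left multiplication. Every point of $\Delta v$ has stabilizer $H$ in $W$, and $H\cap W_T=W_{T\setminus\sigma}$ by (i). Suppose $gvw=g'v$ with $g,g'\in\Delta$ and $w\in W_T$. Then $w\in G\cap W_T\subseteq H$, so $g=g'$. Thus $\Delta v$ is admissible.

By (ii), $d_V(v,gv)$ is at least the word length of $g\in\Delta$. Finally, map $F$ to $\Delta$ by $a\mapsto(r_1r_2)^k$ and $b\mapsto r_3(r_1r_2)^kr_3$. The image of $g\in F$ has word length at least $2k|g|$.
\end{proof}

\end{document}
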